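\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\ud}{\mathrm d}
\newcommand{\ve}{\varepsilon}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1.}}

\title{Zero noise limit for SDEs driven by a degenerate pointy gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the small noise limit of a diffusion started at the origin, whose drift is the gradient of $\Theta(x/|x|)|x|^{1+\alpha}$ up to lower order terms. Delarue and Maurelli proved that it leaves the origin at once along local maxima of $\Theta\ge0$, under structural conditions on the zeros and the critical points of $\Theta$. We show that immediate escape, at the optimal rate, holds for every non-zero $\mathcal C^{1,1}$ profile $\Theta\geq 0$. In the plane it holds for every profile that is positive somewhere. In dimension $d\ge3$, a profile that changes sign may hold the particle at the origin, and we give an exact criterion in the Morse--Bott case. When escape holds and $\Theta$ is, for instance, analytic, the direction of escape has a limit law. This law has the same null sets as the image of the surface measure under the gradient flow of $\Theta$, so it may charge points that are not maxima. For smooth profiles the zero noise limit may fail to exist.
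\end{abstract}

\section{Introduction}

\subsection{Selection by a vanishing noise}

A differential equation with a continuous velocity field may have many solutions issued from one point, while a Brownian forcing of any intensity $\ve>0$ restores uniqueness \cite{Ve}. The zero noise problem is to find which solutions survive as $\ve\to0$. In dimension one, Bafico and Baldi \cite{BB} showed that the limit is carried by the solutions that leave an isolated singularity without delay. For power-like drifts, Delarue and Flandoli \cite{DF} identified the scale at which the drift takes over from the noise. Pilipenko and Proske \cite{PP1} used this scale to reduce the problem to the long time behavior of an equation with unit noise.

In higher dimension, selection may fail for general H\"older fields \cite{GGS}, and the positive results for an isolated singularity mostly concern drifts that point strictly outwards. Pilipenko and Proske \cite{PP2} proved convergence when the drift is asymptotically radial. Bermolen, Goicoechea and Le\'on \cite{BGL} obtained large deviations for gradients of positive homogeneous potentials, and deduced that there is no delay. Li and Zhang \cite{LZ} proved immediate escape under a uniform outward condition, and convergence of the direction to maximizers for a separable class of drifts.

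The work closest to ours is that of Delarue and Maurelli \cite{DM}, whose potential may vanish to leading order in some directions. They prove escape \cite[Theorem 2.5]{DM}, and concentration of the direction near the local maxima of the angular profile \cite[Theorem 2.6]{DM}. Near the boundary of its positivity set, their potential must be subharmonic and vanish at a prescribed polynomial rate. The critical points of the profile in that set must be attracting maxima or uniformly convex minima. They do not establish the existence of a limit law.

\subsection{The equation and the method}

Let $d\ge2$ and $\alpha\in(0,1)$. We consider
\begin{equation}\label{eq:X}
\ud X^\ve_t=\bigl(\nabla V+f\bigr)(X^\ve_t)\,\ud t+\ve\,\ud B_t,\qquad X_0^\ve=0,\qquad V(x)=\Theta\Bigl(\frac x{|x|}\Bigr)|x|^{1+\alpha},
\end{equation}
where $B$ is a $d$-dimensional Brownian motion and $f$ is of lower order at the origin. The field $f$ need not be a gradient, an extension suggested in \cite[Remark 2.2]{DM}.

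Our first aim is to decide whether the particle escapes when nothing is known about the zeros of $\Theta$. A non-negative profile may be infinitely flat, or have infinitely many bumps of vanishing height, and then the submartingale estimates of \cite{DM} are not available. We use a Liouville theorem instead. The probability $h$ of not escaping solves $\operatorname{div}(e^{2V}\nabla h)=0$. Homogeneity and Jensen's inequality show that the mean $m(R)$ of $h^2e^{2V}$ over the sphere of radius $R$ satisfies
\[
Rm'(R)\ge(1+\alpha)\,m(R)\log m(R).
\]
So $m$ either stays below $1$ or grows like $\exp(cR^{1+\alpha})$. A crude estimate excludes the second case, and the bound $m\le1$ forces $h=0$ when $\Theta\ge0$ or $d=2$.

Our second aim is to identify the directions of escape. The scaling of \cite{DF,PP1,PP2} and self-similar variables, as in \cite{DrM}, lead to a gradient system with an exponentially small forcing. Several ideas on such systems are classical: shadowing by true orbits \cite{BH}, avoidance of unstable equilibria \cite{Pe}, and convergence under a \L ojasiewicz inequality \cite{DK}. We combine them with a Lipschitz estimate on the shadowing map, modeled on the regularity of holonomies under bunching \cite{PSW}. The outcome is that a set of directions is selected exactly when its basin has positive measure, as in Milnor's notion of attractor \cite{Mi}.

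Section \ref{se:2} contains the statements. The bound $m\le1$ is proved in Section \ref{se:3}, escape in Section \ref{se:4}, and selection in Section \ref{se:5}. Section \ref{se:6} gives two counterexamples.

\section{Assumptions and statements}\label{se:2}

\subsection{Assumptions}

We write $\grad$ and $\Hess$ for derivatives on $\Sp$, and $\ud u$ for the uniform probability on $\Sp$. The gradient flow on the sphere is defined by $\partial_s\phi^u_s=\grad\Theta(\phi^u_s)$ and $\phi_0^u=u$.

\medskip\noindent\textbf{Assumption A.}
\begin{itemize}
\item[(\textbf{A1})] $\Theta$ is $\mathcal C^{1,1}$ on $\Sp$ and $\max\Theta>0$.
\item[(\textbf{A2})] $f$ is Borel and $|f(x)|\le C_0|x|^\beta$ on $\R^d$, for some $\beta\in(\alpha,1]$.
\end{itemize}
Assumption \textbf A is in force throughout. It ensures that \eqref{eq:X} has a unique strong solution \cite{Ve}. The next assumption is used only for the limit law of the direction.

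\medskip\noindent\textbf{Assumption B.}
\begin{itemize}
\item[(\textbf{B1})] $\Theta$ is locally $\mathcal C^{2,\gamma}$ on $\{\Theta>0\}$, for some $\gamma\in(0,1]$.
\item[(\textbf{B2})] For all $c,r>0$ there is $\delta>0$ with the following property: if $\Theta(u)\ge c$, $s\ge0$ and $\Theta(\phi_s^u)-\Theta(u)\le\delta$, then $|\phi^u_s-u|\le r$.
\end{itemize}
Condition (\textbf{B2}) says that an orbit cannot travel far without climbing. We check in Section \ref{sub:ex} that it holds if $d=2$, if $\Theta$ is analytic on $\{\Theta>0\}$, or if the critical set is totally disconnected.

We use the exponents
\[
a=1+\alpha,\qquad q=\frac1{1-\alpha},\qquad \kappa=q-\frac12,\qquad\lambda=q(\beta-\alpha),
\]
and the time scale $t_\ve=\ve^{1/\kappa}=\ve^{2(1-\alpha)/(1+\alpha)}$. A family $(s_\ve)$ is called \emph{admissible} if $s_\ve\to0$ and $s_\ve/t_\ve\to\infty$. Set
\[
\mathcal K=\{\Theta>0,\ \grad\Theta=0\},\qquad\mathcal Z=\{\Theta=0,\ \grad\Theta=0\},\qquad \zeta(u)=\bigl((1-\alpha^2)\Theta(u)\bigr)^qu\quad(u\in\mathcal K).
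\]
For $u\in\mathcal K$, the ray $t\mapsto t^q\zeta(u)$ solves $\dot x=\nabla V(x)$.

We say that $\Theta$ is \emph{Morse--Bott at level zero} if $\mathcal Z$ is a finite, possibly empty, disjoint union of compact connected smooth submanifolds without boundary and of positive codimension, near which $\Theta$ is smooth, with a Hessian that is non-degenerate in the normal directions. One of these submanifolds is called a \emph{trap} if it consists of local maxima and its codimension $k$ in $\Sp$ satisfies
\[
(1+\alpha)k<2(d-2).
\]

\subsection{Statements}

Let $Y$ solve the equation with unit noise,
\begin{equation}\label{eq:Y}
\ud Y_t=\nabla V(Y_t)\,\ud t+\ud B_t,\qquad Y_0=0,
\end{equation}
and put $p=\PP\bigl(Y_t=o(t^q)\text{ as }t\to\infty\bigr)$.

\begin{theorem}\label{thm:1}
Under Assumption \textbf A, we have $p<1$. Moreover:
\begin{itemize}
\item[(i)] if $\Theta\ge0$, then $p=0$;
\item[(ii)] if $d=2$, then $p=0$;
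\item[(iii)] if $\Theta$ is Morse--Bott at level zero, then $p>0$ if and only if there is a trap.
\end{itemize}
If $p=0$, then for every $\varpi>0$ there are $c,t_0>0$ such that, for every admissible $(s_\ve)$,
\begin{equation}\label{eq:escape}
\liminf_{\ve\searrow0}\PP\Bigl(\forall t\in[s_\ve,t_0],\ V(X_t^\ve)\ge c\,t^{\frac{1+\alpha}{1-\alpha}}\Bigr)\ge1-\varpi .
\end{equation}
One can take $\varpi=0$ if $\inf_{\mathcal K}\Theta>0$. If $p>0$ and $f=0$, every limit point of the laws of $X^\ve$ gives mass $p$ to the null path.
\end{theorem}

The exponent in \eqref{eq:escape} is that of the rays and cannot be improved. For every $d\geq3$, the profile $\Theta(u)=2u_1^4-u_1^2$ has the trap $\{u_1=0\}$. So the plane is the only case in which escape holds for all profiles satisfying (\textbf{A1}).

\begin{theorem}\label{thm:2}
Let Assumptions \textbf A and \textbf B hold, and let $p=0$. Then $Y_t/|Y_t|$ converges almost surely. The law $\nu$ of its limit is carried by $\mathcal K$ and has the following properties.
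\begin{itemize}
\item[(i)] For a Borel set $\Gamma\subset\mathcal K$, we have $\nu(\Gamma)>0$ if and only if the basin
\[
\mathcal W(\Gamma)=\{u\in\Sp:\ \phi_s^u\text{ converges to a point of }\Gamma\text{ as }s\to\infty\}
\]
has positive surface measure.
\item[(ii)] One can construct, jointly with $X^\ve$, a random direction $u^\ve$ of law $\nu$ such that, for every $r>0$ and every admissible $(s_\ve)$,
\[
\lim_{t_0\searrow0}\limsup_{\ve\searrow0}\PP\Bigl(\sup_{t\in[s_\ve,t_0]}\bigl|t^{-q}X^\ve_t-\zeta(u^\ve)\bigr|>r\Bigr)=0.
\]
\item[(iii)] Suppose that $f$ is a gradient, is locally Lipschitz outside the origin, and satisfies $|\nabla f(x)|=O(|x|^{\beta-1})$ near $0$. Then, for $\nu$-almost every $u$, the equation $\dot x=(\nabla V+f)(x)$ has a unique solution $x^u$ with $t^{-q}x^u_t=\zeta(u)+O(t^\lambda)$ as $t\searrow0$. The law of $X^\ve$ on $\mathcal C([0,\infty);\R^d)$ converges to $\int\delta_{x^u}\,\nu(\ud u)$.
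\end{itemize}
\end{theorem}

Without Assumption \textbf B, we still have the following localization.

\begin{proposition}\label{prop:C11}
Let $p=0$, and let $\mathcal S\subset\{\Theta>0\}$ be compact and asymptotically stable for $\phi$. Suppose that each $u\in\mathcal K\setminus\mathcal S$ is an isolated critical point near which $\Theta$ is $\mathcal C^2$, and that $\Hess\Theta(u)$ has a positive eigenvalue. Then, for every $r>0$ and every admissible $(s_\ve)$,
\[
\lim_{t_0\searrow0}\liminf_{\ve\searrow0}\PP\Bigl(\forall t\in[s_\ve,t_0],\ X^\ve_t\ne0\text{ and }\dist\bigl(X^\ve_t/|X^\ve_t|,\mathcal S\bigr)\le r\Bigr)=1.
\]
\end{proposition}

Neither half of Assumption \textbf B can be removed from Theorem \ref{thm:2}.

\begin{theorem}\label{thm:3}
Let $f=0$.
\begin{itemize}
\item[(i)] For every $d\ge3$, there is a positive $\Theta\in\mathcal C^\infty(\Sp)$ for which $X_1^\ve$ does not converge in law. For $d=3$, its critical set consists of a circle of maxima and two non-degenerate minima.
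\item[(ii)] For $d=2$, there are a positive $\Theta\in\mathcal C^{1,1}(\mathbb S^1)$ and $u\in\mathcal K$ such that $\mathcal W(\{u\})$ contains an arc, but $\PP(Y_t/|Y_t|\to u)=0$.
\end{itemize}
\end{theorem}

For $d=3$, the profile in (i) belongs to the class of \cite[Section 2.3]{DM}. Thus the assumptions of \cite{DM} do not imply that a zero noise limit exists.

Two questions remain open here. We have no explicit criterion for $p=0$ when $d\ge3$ and a sign-changing $\Theta$ is not Morse--Bott at level zero. We also do not know whether (\textbf{B2}) can be weakened to the convergence of almost every orbit of $\phi$.

\subsection{Examples and comparison with earlier assumptions}\label{sub:ex}

\step{Checking (\textbf{B2})} Suppose that (\textbf{B2}) fails. Then there are arcs of orbits in $\{\Theta\ge c\}$, of diameter at least $r$, along which the increment of $\Theta$ tends to $0$. A subsequence converges in Hausdorff distance to a non-trivial continuum $K$ on which $\Theta$ is constant. Each small ball centered at $v\in K$ contains pieces of these arcs of length bounded below. Hence $\grad\Theta(v)=0$, since otherwise $\Theta$ would increase by a fixed amount along them.

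This is impossible if $\mathcal K$ is totally disconnected. It is impossible if $d=2$, because non-constant orbits would then meet an arc of critical points. If $\Theta$ is analytic near $v$, \L ojasiewicz's inequality \cite{Lo} gives $|\grad\Theta|\ge c'|\Theta-\Theta(v)|^{1-b}$ near $v$, for some $b\in(0,1)$. The length of the pieces is then at most $C\sup|\Theta-\Theta(v)|^b\to0$, the supremum being taken over the arc. This is again a contradiction.

\step{The plane} For $d=2$ and under (\textbf{B1}), Theorem \ref{thm:2} is explicit. The measure $\nu$ is equivalent to arc length on $\mathcal K$, plus one atom at each point of $\mathcal K$ that attracts an arc from at least one side. For $\Theta=2+\sin^3\vartheta$, it consists of three atoms: the maximum $\pi/2$ and the inflection points $0$ and $\pi$. So the noise does not select maxima only.

\step{The setting of \cite{DM}} Let $W=g|x|^{1+\alpha}+O(|x|^{1+\beta'})$ satisfy both sets of assumptions of \cite{DM}, where $\beta'\in(\alpha,1]$. Near the origin, $g$ is continuous, and $g(ru)$ is either $0$ or $\Theta(u)+O(r)$. For each component $O$ of $\{\Theta>0\}$, the set $\{ru:\ u\in O,\ 0<r<r_0,\ \Theta(u)>Cr\}$ is connected. For large $C$, the same alternative therefore holds on all of it. Replace $\Theta$ by $0$ on the components where $g$ vanishes. Then $W-V=O(|x|^{1+\beta'})$. Both Hessians are $O(|x|^{\alpha-1})$, so interpolation shows that $f=\nabla W-\nabla V$ satisfies (\textbf{A2}) with $\beta=(\alpha+\beta')/2$.

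Condition (A4) of \cite{DM} gives $\inf_{\mathcal K}\Theta>0$. Their conditions (B3) and (B4) give the hypotheses of Proposition \ref{prop:C11}, with $\mathcal S$ the closure of the set of positive local maxima. We thus recover their theorem on directions, and in that setting their escape theorem with the optimal exponent. Their escape theorem also allows some functions $g$ with no radial limit at the origin, which we do not cover.

\subsection{Self-similar dynamics}

For $\tau\ge0$, set
\[
U(x)=V(x)-\frac q2|x|^2,\qquad z_\tau=e^{-q\tau}Y_{e^\tau},\qquad n_\tau=\int_{e^\tau}^\infty t^{-q}\,\ud B_t,\qquad\xi_\tau=z_\tau+n_\tau .
\]
Since $\nabla V$ is homogeneous of degree $\alpha$, equation \eqref{eq:Y} becomes
\begin{equation}\label{eq:xi}
\dot\xi_\tau=\nabla U(\xi_\tau-n_\tau).
\end{equation}
The process $e^{\kappa\tau}n_\tau$ is a stationary Ornstein--Uhlenbeck process, so $n_\tau=O(e^{-3\kappa\tau/4})$ almost surely. By Girsanov's theorem, $z_{\tau_0}$ has a positive density. It is also independent of $(n_\tau)_{\tau\ge\tau_0}$. Hence
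\begin{equation}\label{eq:dens}
\text{given }(n_\tau)_{\tau\ge\tau_0},\text{ the law of }\xi_{\tau_0}\text{ is equivalent to Lebesgue measure.}
\end{equation}
While $\xi$ stays in a compact subset of $\R^d\setminus\{0\}$ and $n$ is small, the variables $\theta=\xi/|\xi|$ and $\ell=|\xi|^{1-\alpha}$ satisfy
\begin{equation}\label{eq:polar}
\dot\theta=\ell^{-1}\grad\Theta(\theta)+O(|n|),\qquad\dot\ell=(1-\alpha^2)\Theta(\theta)-\ell+O(|n|).
\end{equation}
The non-zero critical points of $U$ are the points $\zeta(u)$, $u\in\mathcal K$.

\begin{lemma}\label{lem:dich}
Almost surely, $z$ is bounded, $U(z_\tau)$ has a limit $U_\infty$, $\nabla U(z_\tau)\to0$ and $|z_\tau|^2\to2aU_\infty$. Hence either $z_\tau\to0$, or $U_\infty>0$ and all limit points of $z$ lie in $\zeta(\mathcal K)$. In the latter case $\Theta(z_\tau/|z_\tau|)$ has a positive limit. The same holds for any starting point of $Y$.
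\end{lemma}

\begin{proof}
The field $\nabla V$ is globally $\alpha$-H\"older. So $\dot\xi=\nabla U(\xi)+\mathsf r$ with $|\mathsf r|\le C(|n|^\alpha+|n|)$. As $x\cdot\nabla U(x)\le C|x|^a-q|x|^2$, the path $\xi$ is bounded. Moreover,
\begin{equation}\label{eq:U}
\frac{\ud}{\ud\tau}U(\xi)\ge\frac12|\nabla U(\xi)|^2-\frac12|\mathsf r|^2 .
\end{equation}
Thus $U(\xi)$ converges and $\nabla U(\xi)$ is square integrable. Being uniformly continuous, $\nabla U(\xi)$ tends to $0$. We conclude with the identity $aU(x)-x\cdot\nabla U(x)=|x|^2/2$.
\end{proof}

\section{Staying close to zero}\label{se:3}

Let $h(y)=\PP_y(Y_t=o(t^q))$, where $y$ is the starting point, so that $p=h(0)$. The event is invariant under time shifts. Hence $h(Y_t)$ is a bounded martingale that converges to its indicator. The function $h$ is continuous by the strong Feller property, and in each ball it coincides with the solution of the Dirichlet problem for $\mathcal L=\frac12\Delta+\nabla V\cdot\nabla$. By Schauder theory \cite{GT}, $h$ is $\mathcal C^2$ and
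\begin{equation}\label{eq:harm}
\operatorname{div}\bigl(e^{2V}\nabla h\bigr)=0 .
\end{equation}
Below we apply It\^o's formula to locally $\mathcal C^{1,1}$ functions, which is allowed since the noise is non-degenerate \cite{Kr}.

\subsection{A pointwise bound}

\begin{lemma}\label{lem:exp}
For every $\delta>0$ and all large enough $|y|$,
\[
h(y)\le\exp\Bigl(\delta|y|^a-\frac{V(y)}{1+\delta}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $R=|y|$ and $\ve^2=R^{-a}$. The process $X_t=R^{-1}Y_{R^{1-\alpha}t}$ starts from $y/R$ and has generator $\frac{\ve^2}2\Delta+\nabla V\cdot\nabla$. For $r>0$ and $u\in\Sp$, put
\[
\Psi(ru)=\omega(r)\Theta(u),\qquad\omega(r)=\frac{r^a}{1+\delta r^a},\qquad \mathcal D=\{\Psi>\delta\}.
\]
The claim is trivial unless $y/R\in\mathcal D$. On $\mathcal D$, we have $\Theta>\delta^2$ and $r$ is bounded below.

\step{First step} Since $\omega\le r^a$ and $0<\omega'\le ar^\alpha$,
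\[
\nabla V\cdot\nabla\Psi=ar^\alpha\omega'\Theta^2+r^{\alpha-1}\omega|\grad\Theta|^2\ \ge\ (\omega')^2\Theta^2+r^{-2}\omega^2|\grad\Theta|^2=|\nabla\Psi|^2 .
\]
Also $r^\alpha\omega'=ar^{2\alpha}(1+\delta r^a)^{-2}$. So $\nabla V\cdot\nabla\Psi\ge c_\delta r^{-2}$ on $\mathcal D$, while $|\Delta\Psi|\le C_\delta r^{-2}$ there. The generator applied to $e^{-\Psi/\ve^2}$ equals
\[
\ve^{-2}e^{-\Psi/\ve^2}\Bigl(-\nabla V\cdot\nabla\Psi+\frac12|\nabla\Psi|^2-\frac{\ve^2}2\Delta\Psi\Bigr),
\]
which is non-positive on $\mathcal D$ for small $\ve$. By optional stopping, $X$ leaves $\mathcal D$ with probability at most $\exp(-(\Psi(y/R)-\delta)/\ve^2)$. This is the bound in the statement.

\step{Second step} Suppose that $X$ never leaves $\mathcal D$. The function $|x|^{1-\alpha}$ is subharmonic, so the drift of $|X_t|^{1-\alpha}$ is at least $(1-\alpha^2)\delta^2$. Its martingale part has a bounded integrand and is therefore $o(t)$. Hence $\liminf t^{-q}|X_t|>0$.
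\end{proof}

In particular,
\begin{equation}\label{eq:hzero}
h(Ru)\to0\quad\text{as }R\to\infty,\text{ uniformly on }\{\Theta(u)\ge c\},\text{ for each }c>0.
\end{equation}
By the strong maximum principle, $h<1$ everywhere, and either $h\equiv0$ or $h>0$ everywhere. This proves that $p<1$.

\subsection{Spherical means}

Set $F=h^2e^{2V}$ and $m(R)=\int F(Ru)\,\ud u$. By homogeneity of $V$,
\begin{equation}\label{eq:m}
Rm'(R)=2D(R)+2a\int (VF)(Ru)\,\ud u,
\end{equation}
where \eqref{eq:harm} and the divergence theorem give
\[
D(R):=R\int\bigl(h\,\partial_rh\,e^{2V}\bigr)(Ru)\,\ud u=c_dR^{2-d}\int_{|x|<R}|\nabla h|^2e^{2V}\ud x\ \ge0 .
\]
The next bound holds whatever the sign of $\Theta$.

\begin{proposition}\label{prop:m}
For every $R>0$, we have $m(R)\le1$.
\end{proposition}

\begin{proof}
We may assume $h>0$. Since $h\le1$, we have $2V\ge\log F$. By \eqref{eq:m} and Jensen's inequality,
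\[
Rm'(R)\ge a\int (F\log F)(Ru)\,\ud u\ge a\,m(R)\log m(R).
\]
This means that $R^{-a}\log m(R)$ is non-decreasing. By Lemma \ref{lem:exp}, for each $\delta>0$ and large $R$,
\[
F(Ru)\le\exp\bigl(2\delta(1+\|\Theta\|_\infty)R^a\bigr).
\]
So the limit of $R^{-a}\log m(R)$ at infinity is non-positive.
\end{proof}

\section{Leaving the origin: proof of Theorem \ref{thm:1}}\label{se:4}

\subsection{Non-negative profiles}

Let $\Theta\ge0$. Both terms on the right of \eqref{eq:m} are non-negative, so $m$ is non-decreasing. By Proposition \ref{prop:m}, both terms are integrable on $[1,\infty)$ against $\ud R/R$. Since $e^{2V}\ge1$, Fubini's theorem gives
\[
\int_1^\infty D(R)\frac{\ud R}R\ge c\int_{|x|\ge1}|\nabla h|^2|x|^{2-d}\,\ud x=c'\int_1^\infty\!\!\int R^2|\nabla h(Ru)|^2\,\ud u\,\frac{\ud R}R .
\]
Hence there are radii $R_i\to\infty$ such that, with $h_i(u)=h(R_iu)$,
\[
\int|\grad h_i|^2\,\ud u\to0,\qquad\int(VF)(R_iu)\,\ud u\to0 .
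\]
By Poincar\'e's inequality on the sphere, $h_i$ is asymptotically constant in $L^2$. By \eqref{eq:hzero}, it tends to $0$ on an open set. So $h_i\to0$ in $L^2$. Distinguishing $V\le1$ from $V>1$, we have $F\le e^2h^2+VF$. It follows that $m(R_i)\to0$. As $m$ is non-decreasing, it vanishes identically. This proves (i).

\subsection{Dimension two}

Let $d=2$. Take the radial function $\eta$ equal to $1$ for $r\le L$, to $0$ for $r\ge L^2$, and affine in $\log r$ in between. Test \eqref{eq:harm} against $h\eta^2$. By the Cauchy--Schwarz inequality and Proposition \ref{prop:m},
\[
\int\eta^2|\nabla h|^2e^{2V}\ud x\le4\int F|\nabla\eta|^2\,\ud x\le\frac{8\pi}{\log L}.
\]
Letting $L\to\infty$, we find that $h$ is constant. By \eqref{eq:hzero}, $h=0$. This proves (ii).

\subsection{Morse--Bott zeros}

Let $\mathcal Z_j$ be the components of $\mathcal Z$, with codimensions $k_j$, and let $\varrho=\dist(\cdot,\mathcal Z)\wedge1$. We have $|\Theta|\le C\varrho^2$ on the sphere, and $|\grad\Theta|\ge c\varrho$ on $\{|\Theta|\le\delta\}$ for some $\delta>0$. We identify subsets of the sphere with the cones over them, and write $\mathcal E(\psi)=\int|\nabla\psi|^2e^{2V}\ud x$.

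\step{First step: reduction to thin tubes} Put $\Lambda(ru)=r^{1-\alpha}e^{-K\Theta(u)}$. Then
\[
\mathcal L\Lambda=e^{-K\Theta}\bigl((1-\alpha^2)\Theta-K|\grad\Theta|^2\bigr)+O(r^{-a}).
\]
For large $K$, the first term is at most $-c\varrho^2$ on $\{\Theta\le\delta\}$. Thus, for large $M$, we have $\mathcal L\Lambda\le-r^{-a}$ outside $\mathcal T\cup\{\Theta\ge\delta\}$, where
\[
\mathcal T=\{ru:\ r^a\varrho(u)^2\le M\}.
\]
From any starting point, $Y$ hits $\mathcal T\cup\{\Theta\ge\delta\}$ almost surely. Indeed, $\Lambda(Y_t)+\int_0^t|Y_s|^{-a}\ud s$, stopped at the hitting time, is a non-negative supermartingale and so is almost surely bounded. If the hitting time were infinite, $Y$ would be bounded and the integral would diverge.

On the event $\{Y_t=o(t^q)\}$, we have $h(Y_t)\to1$. Since $h<1$, this forces $|Y_t|\to\infty$, and by \eqref{eq:hzero} the process eventually avoids $\{\Theta\ge\delta\}$. So it visits $\mathcal T$ at arbitrarily large times. Outside a large ball, $\mathcal T$ is a disjoint union of tubes $\mathcal T_j$ around the $\mathcal Z_j$. To prove that $p=0$ when there is no trap, we rule out each tube in turn.

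\step{Second step: $\mathcal Z_j$ does not consist of local maxima} On $\{0<\Theta\le\delta\}$, we have $|\nabla V|^2\ge cr^{\alpha-1}V$ and $|\Delta V|\le Cr^{\alpha-1}$. Therefore, for large $M_1$,
\[
\mathcal Le^{-V}=-\tfrac12e^{-V}\bigl(|\nabla V|^2+\Delta V\bigr)\le0\quad\text{on }\{V\ge M_1,\ \Theta\le\delta\}.
\]
Increase $M_1$ so that $V<M_1$ on $\mathcal T$ and $h\le1/4$ on $\{V\ge M_1,\ \Theta\ge\delta\}$. Start from a point where $V\ge M_1+2$. By the first step and optional stopping, $Y$ reaches $\{\Theta\ge\delta\}$ before $\{V\le M_1\}$ with probability at least $1-e^{-2}$. Thus $h\le1/2$ on $\{V\ge M_1+2\}$.

Now let $y\in\mathcal T_j$ with $r=|y|$ large, and put $b=r^{1-a/2}$. There is $u\in\mathcal Z_j$ with $|y-ru|\le Cb$. Let $v$ be a unit eigenvector for the largest eigenvalue of $\Hess\Theta(u)$, which is positive uniformly in $u$. By Taylor's formula, $V(ru+M_2bv)\ge M_1+2$ for a large constant $M_2>C$ and all large $r$. On the ball of center $ru$ and radius $2M_2b$, we have $|\nabla V|\le C'/b$, because $\nabla V(ru)=0$ and $|\nabla^2V|=O(b^{-2})$. Harnack's inequality \cite{GT}, applied to $1-h$ after rescaling by $b$, gives $1-h(y)\ge c>0$. Hence $\mathcal T_j$ is eventually avoided on the event $\{h(Y_t)\to1\}$.

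\step{Third step: $\mathcal Z_j$ consists of local maxima and $ak_j\ge2(d-2)$} Take a smooth $\chi:\Sp\to[0,1]$, equal to $1$ near $\mathcal Z_j$ and supported in a neighborhood of $\mathcal Z_j$ where $\Theta\le-c\varrho^2$. Then $\int\chi^2(u)e^{2V(ru)}\ud u\le Cr^{-ak_j/2}$, and $\Theta\le-c'<0$ on the support of $\grad\chi$.

For $L'\ge L^2$, let $\eta(r)$ equal $1$ on $[L^2,L']$, vanish outside $[L,(L')^2]$, and be affine in $\log r$ on the two remaining intervals. Since $d-1-ak_j/2\le1$,
\[
\mathcal E(\chi\eta)\le C\int\eta'(r)^2\,r\,\ud r+C\int_L^\infty r^{d-3}e^{-2c'r^a}\ud r .
\]
This tends to $0$ as $L\to\infty$, uniformly in $L'$.

The diffusion $Y$ is symmetric for $e^{2V}\ud x$, and it is transient since $p<1$. By the equilibrium measure formula \cite{FOT}, for a compact set $A$,
\[
\PP(Y\text{ hits }A)\le\sup_{y\in A}G(0,y)\,\operatorname{cap}(A).
\]
Here $G$ is the symmetric Green function, and $\operatorname{cap}(A)\le\mathcal E(\psi)$ for every compactly supported Lipschitz $\psi$ with $\psi\ge1$ on $A$. By the maximum principle, $G(0,\cdot)$ is bounded outside the unit ball. Take $A=\mathcal T_j\cap\{L^2\le r\le L'\}$ and $\psi=\chi\eta$. Letting $L'$ and then $L$ tend to infinity, we see that $Y$ almost surely does not visit $\mathcal T_j$ at arbitrarily large radii.

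These three steps show that $p=0$ if there is no trap.

\step{Fourth step: $\mathcal Z_j$ is a trap} Put $d_j=d-ak_j/2>2$. With $\chi$ as above, let $\psi$ be smooth on $\R^d$ and equal to $\chi(x/|x|)$ for $|x|\ge1$. Then $\mathcal E(\psi)<\infty$. Let $h_L(y)$ be the expectation, starting from $y$, of $\psi$ at the exit point of $Y$ from the ball of radius $L$. By Dirichlet's principle, $h_L-\psi$ has energy at most $\mathcal E(\psi)$ in this ball, and it vanishes on the boundary.

Consider the curves $r\mapsto r\exp_u(r^{-a/2}v)$ for $r\ge r_0$, where $u\in\mathcal Z_j$ and $v$ is normal to $\mathcal Z_j$ with $|v|\le1$. They have bounded speed and fill a tube $\mathcal T'$. For large $r_0$, $V$ is bounded and $\psi=1$ on $\mathcal T'$. In the coordinates $(r,u,v)$, Lebesgue measure is comparable to $r^{d_j-1}\ud r$ times the volume in $(u,v)$. Along each curve we apply Hardy's inequality,
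\[
\int_{r_0}^Lg^2r^{d_j-3}\ud r\le\frac4{(d_j-2)^2}\int_{r_0}^L(g')^2r^{d_j-1}\ud r\qquad\text{if }g(L)=0 .
\]
This gives
\[
\int_{\mathcal T'\cap\{|x|<L\}}(h_L-1)^2|x|^{-2}\,\ud x\le C,
\]
with $C$ independent of $L$.

Suppose that $p=0$, so that $h\equiv0$. By Lemma \ref{lem:dich}, $\psi(Y_t)=0$ for large $t$, from any starting point. Hence $h_L\to0$ pointwise. Fatou's lemma yields $\int_{r_0}^\infty r^{d_j-3}\ud r<\infty$, which is false. So $p>0$, and (iii) is proved.

\subsection{Conclusion}\label{sub:coupling}

The process $Y^\ve_t=t_\ve^{-q}X^\ve_{t_\ve t}$ solves \eqref{eq:Y}, for a rescaled Brownian motion, with an additional drift $f_\ve$ such that $|f_\ve(y)|\le C_0t_\ve^\lambda|y|^\beta$. If $f=0$, then $X^\ve$ has the law of $(t_\ve^qY_{t/t_\ve})_{t\ge0}$. By Lemma \ref{lem:dich}, the norm of the latter process converges locally uniformly to $t^q\sqrt{2aU_\infty}$. This proves the last assertion of the theorem.

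Now let $p=0$, with a general $f$. By Girsanov's theorem, the relative entropy of the law of $Y^\ve$ with respect to that of $Y$ on $[0,T]$ is at most $C_Tt_\ve^{2\lambda}$. So we can choose $T_\ve\to\infty$, with $T_\ve t_\ve\to0$, such that the total variation distance on $[0,T_\ve]$ tends to $0$. Couple the two processes so that they agree on $[0,T_\ve]$ with probability tending to $1$. After $T_\ve$, drive them by the same Brownian increments. We work on the event where they agree up to $T_\ve$.

Put $\tau_\ve=\log T_\ve$, and let $t=t_\ve e^\tau$ be the original time. The process $z^\ve_\tau=e^{-q\tau}Y^\ve_{e^\tau}=t^{-q}X_t^\ve$ equals $z_\tau$ for $\tau\le\tau_\ve$. For $\tau\ge\tau_\ve$, the process $\xi^\ve=z^\ve+n$ satisfies
\begin{equation}\label{eq:pert}
\dot\xi^\ve_\tau=\nabla U(z^\ve_\tau)+g^\ve_\tau,\qquad|g^\ve_\tau|\le C_0t^\lambda|z^\ve_\tau|^\beta .
\end{equation}
Restrict to $t\le t_0$, where $C_0t_0^\lambda\le q/2$. If $|n|\le1$, then $\xi^\ve\cdot\dot\xi^\ve<0$ whenever $|\xi^\ve|$ exceeds a fixed constant. Also $\lim|z_\tau|\le((1-\alpha^2)\max\Theta)^q$. Hence, with probability tending to $1$, $z^\ve$ is bounded by a deterministic constant for $\tau\geq\tau_\ve$ and $t\le t_0$. Apply \eqref{eq:U} to $\xi^\ve$, with $g^\ve$ included in $\mathsf r$. We get
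\begin{equation}\label{eq:Ulow}
\inf_{t\in[s_\ve,t_0]}U\bigl(t^{-q}X^\ve_t\bigr)\ge U_\infty-Ct_0^{2\lambda}-o_\PP(1).
\end{equation}
Since $V\ge U$ and $U_\infty>0$ almost surely, \eqref{eq:escape} follows. If $\inf_{\mathcal K}\Theta>0$, then $U_\infty$ is bounded below by a positive constant, and we may take $\varpi=0$. \qed

\section{Directions of escape: proof of Theorem \ref{thm:2}}\label{se:5}

\subsection{Local comparison with the gradient flow}

Fix $u_*\in\mathcal K$ near which $\Theta$ is $\mathcal C^2$. Put $z_*=\zeta(u_*)$ and $A=\nabla^2U(z_*)$. We have $Az_*=-z_*$, and $A=|z_*|^{\alpha-1}\Hess\Theta(u_*)$ on $z_*^\perp$. Let $\mu$ be the smallest modulus of a non-zero eigenvalue of $A$. Set
\[
\sigma=\tfrac12\min(\mu,\kappa),\qquad\eta=\gamma\sigma/8,
\]
with $\gamma=1$ if (\textbf{B1}) is not assumed.

Multiply $\nabla U(z_*+y)-Ay$ by a smooth cutoff at a small scale $\rho$. We obtain a $\mathcal C^1$ map $N:\R^d\to\R^d$ such that
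\[
\sup|\nabla N|\le\eta,\qquad Ay+N(y)=\nabla U(z_*+y)\quad\text{for }|y|\le4\rho .
\]
We take $5\rho<|z_*|$. Under (\textbf{B1}), $\nabla N$ is globally $\gamma$-H\"older.

For a continuous path $w$ with $\|w\|_\sigma:=\sup_{s\ge0}e^{\sigma s}|w_s|<\infty$, let $y^w(s;y_0)$ solve
\[
\dot y=A(y-w)+N(y-w),\qquad y(0)=y_0 .
\]
By \eqref{eq:xi}, the path $\xi_{\tau+\cdot}-z_*$ solves this equation with $w=n_{\tau+\cdot}$, as long as it stays in the ball of radius $3\rho$ and $|w|\le\rho$. Note that $\|n_{\tau+\cdot}\|_\sigma\to0$ almost surely as $\tau\to\infty$.

\begin{lemma}\label{lem:local}
\begin{itemize}
\item[(a)] There is a map $H_w:\R^d\to\R^d$ such that $\|y^w(\cdot;y_0)-y^0(\cdot;H_w(y_0))\|_\sigma\le C\|w\|_\sigma$ for all $y_0$.
\item[(b)] If (\textbf{B1}) holds, $A\le0$ and $\|w\|_\sigma$ is small enough, then $H_w$ is a bi-Lipschitz homeomorphism of $\R^d$.
\item[(c)] If $A$ has a positive eigenvalue, the set of $y_0$ for which $y^w(\cdot;y_0)$ is bounded is Lebesgue null.
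\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $P$ be the spectral projection on the negative eigenvalues of $A$, and set
\[
(Tg)(s)=\int_0^se^{A(s-t)}Pg(t)\,\ud t-\int_s^\infty e^{A(s-t)}(I-P)g(t)\,\ud t .
\]
For $0<\sigma'\le\sigma$, we have $\|Tg\|_{\sigma'}\le(2/\sigma')\|g\|_{\sigma'}$. With $y=y^w(\cdot;y_0)$, consider the equation
\begin{equation}\label{eq:fix}
\Delta=T\bigl[N(y+\Delta)-N(y-w)+Aw\bigr].
\end{equation}
The right-hand side is a contraction for $\|\cdot\|_\sigma$, since $2\eta/\sigma\le1/4$. Its fixed point satisfies $\|\Delta\|_\sigma\le C\|w\|_\sigma$, and $y+\Delta$ solves the equation with $w=0$. Put $H_w(y_0)=y_0+\Delta(0)$.

(b) Let $\bar y$ and $\bar\Delta$ correspond to another initial point $\bar y_0$. As $A\le0$, we have $|y-\bar y|(s)\le e^{\eta s}|y_0-\bar y_0|$. The difference between the two brackets in \eqref{eq:fix} is
\[
\bigl[N(\bar y+\Delta)-N(\bar y+\bar\Delta)\bigr]+\bigl[N(y+\Delta)-N(\bar y+\Delta)-N(y-w)+N(\bar y-w)\bigr].
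\]
The first term is at most $\eta|\Delta-\bar\Delta|$. By H\"older continuity of $\nabla N$, the second is at most
\[
C|\Delta+w|^\gamma|y-\bar y|\le C\|w\|_\sigma^\gamma\,e^{-(\gamma\sigma-\eta)s}|y_0-\bar y_0| .
\]
Take $\sigma'=\gamma\sigma/2$, so that $2\eta/\sigma'=1/2$ and $\gamma\sigma-\eta\ge\sigma'$. Then $\|\Delta-\bar\Delta\|_{\sigma'}\le C\|w\|_\sigma^\gamma|y_0-\bar y_0|$. For small $w$, the map $H_w-\mathrm{id}$ is therefore $\frac12$-Lipschitz.

(c) Let $E$ be the sum of the eigenspaces with positive eigenvalues. Decompose the difference of two solutions as $v_++v_-\in E\oplus E^\perp$, and put $Q=|v_+|^2-|v_-|^2$. Then
\[
\dot Q\ge2\mu|v_+|^2-2\eta\bigl(|v_+|^2+|v_-|^2\bigr),
\]
so $\dot Q\ge\mu Q$ whenever $Q>0$. Two bounded solutions must thus have $Q(0)\le0$. The Borel set in the statement meets each translate of $E$ in at most one point, and is null by Fubini's theorem.
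\end{proof}

\subsection{Convergence of the direction}

\begin{lemma}\label{lem:conv}
Under Assumption \textbf B, $z_\tau$ converges almost surely.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:dich}, we may assume that $|\xi_\tau|$ and $\Theta(\theta_\tau)$ have positive limits. Let $z_*$ be a limit point of $\xi$, say $\xi_{\tau_i}\to z_*$ with $\tau_i\to\infty$. If $\xi$ does not converge, there is $r\in(0,\rho)$ such that the first time $\tau_i'>\tau_i$ with $|\xi_{\tau'_i}-z_*|=r$ is finite for all large $i$.

By Lemma \ref{lem:local}(a), on $[\tau_i,\tau_i']$ the path $\xi$ is within $o(1)$ of an orbit of $\nabla U$. By \eqref{eq:polar} with $n=0$, the direction of this orbit runs along an orbit of $\phi$. The increment of $\Theta$ along it is $o(1)$, because $\Theta(\theta_\tau)$ converges. By (\textbf{B2}), its displacement is $o(1)$. Since $|\xi|$ converges too, $\xi_{\tau_i'}-\xi_{\tau_i}\to0$. This is a contradiction.
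\end{proof}

When $p=0$, we write the limit as $z_\infty=\zeta(u_\infty)$. Then $\nu$ is the law of $u_\infty$.

\subsection{Null sets}

The next result contains Theorem \ref{thm:2}(i). It uses neither (\textbf{B2}) nor $p=0$.

\begin{proposition}\label{prop:null}
Assume (\textbf{B1}). For a Borel set $\Gamma\subset\mathcal K$, the event $E_\Gamma$ that $z_\tau$ converges to a point of $\zeta(\Gamma)$ has positive probability if and only if $\mathcal W(\Gamma)$ has positive measure. Moreover, $z_\tau$ almost surely does not converge to a point of $\zeta(\mathcal K)$ where $\nabla^2U$ has a positive eigenvalue.
\end{proposition}

\begin{proof}
\step{First step} Let $\Phi$ be the flow of $\nabla U$ on $\R^d\setminus\{0\}$. Take $n=0$ in \eqref{eq:polar} and use the clock $\ud s=\ud\tau/\ell$. Then $\theta=\phi^u_s$, where $u$ is the initial direction, and $\ell$ solves the logistic equation
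\[
\frac{\ud\ell}{\ud s}=\ell\bigl((1-\alpha^2)\Theta(\phi_s^u)-\ell\bigr).
\]
It follows that $\Phi_\tau(x)$ is defined for all $\tau\geq 0$ and converges to a point of $\zeta(\Gamma)$ if and only if $x$ lies in the cone $\widehat{\mathcal W}$ over $\mathcal W(\Gamma)$.

Any subset of $\zeta(\mathcal K)$ is covered by countably many of the balls $B(z_*,\rho)$ centered at its points. So we may assume $\zeta(\Gamma)\subset B(z_*,\rho)$. Let $S_r(w)$ be the set of $y_0$ such that $|y^w(s;y_0)|\le r$ for all $s$ and $z_*+y^w(s;y_0)$ converges to a point of $\zeta(\Gamma)$. These sets are jointly Borel in $(y_0,w)$.

We have $z_*+S_{3\rho}(0)\subset\widehat{\mathcal W}$. Conversely, each point of $\widehat{\mathcal W}$ is mapped into $z_*+S_{2\rho}(0)$ by $\Phi_i$, for some integer $i$. The maps $\Phi_i$ are locally bi-Lipschitz. Hence the three sets $\widehat{\mathcal W}$, $S_{2\rho}(0)$ and $S_{3\rho}(0)$ are either all null or all non-null.

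\step{Second step} Write $w_i=n_{i+\cdot}$. On $E_\Gamma$, we have $\xi_i-z_*\in S_{2\rho}(w_i)$ for all large integers $i$. Conversely, $E_\Gamma$ occurs if $\xi_i-z_*\in S_{3\rho}(w_i)$ and $\|w_i\|_\sigma\le\rho$ for some $i$.

If $A$ has a positive eigenvalue, all the sets $S_r(w)$ are null by Lemma \ref{lem:local}(c). So $\mathcal W(\Gamma)$ is null, and $\PP(E_\Gamma)=0$ by \eqref{eq:dens}. With the covering argument, this also proves the last assertion.

If $A\le0$, Lemma \ref{lem:local}(a) gives, for all small $w$,
\[
H_w\bigl(S_{2\rho}(w)\bigr)\subset S_{3\rho}(0),\qquad H_w^{-1}\bigl(S_{2\rho}(0)\bigr)\subset S_{3\rho}(w).
\]
By (b), $H_w$ and its inverse preserve null sets. If $\mathcal W(\Gamma)$ is null, then $S_{2\rho}(w)$ is null for all small $w$, and $\PP(E_\Gamma)=0$ by \eqref{eq:dens}. Otherwise $S_{3\rho}(w)$ has positive measure for all small $w$. For large $i$, the path $w_i$ is small with positive probability, and \eqref{eq:dens} gives $\PP(E_\Gamma)>0$.
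\end{proof}

\subsection{End of the proof of Theorem \ref{thm:2}}

We use the coupling of Section \ref{sub:coupling} and take $u^\ve=u_\infty$. By Proposition \ref{prop:null}, $\nabla^2U(z_\infty)\le0$ almost surely.

\step{Proof of (ii)} Fix $\varpi>0$, and choose $c>0$ with $\PP(|z_\infty|\ge c)\ge1-\varpi$. The critical points of $U$ of norm at least $c$ form a compact set, near which $\nabla^2U$ is continuous. So there is a deterministic $\rho>0$ such that $\nabla^2U\le(\lambda/2)I$ on $B(z_\infty,\rho)$ whenever $|z_\infty|\ge c$. With probability tending to $1$, we have $|z_\tau-z_\infty|<\rho/2$ for all $\tau\ge\tau_\ve$.

On these events, $\Delta=z^\ve-z$ vanishes at $\tau_\ve$. As long as $|\Delta|\le\rho/2$, equations \eqref{eq:xi} and \eqref{eq:pert} give
\[
\frac{\ud}{\ud\tau}|\Delta|\le\frac\lambda2|\Delta|+C(t_\ve e^\tau)^\lambda .
\]
Hence $|\Delta|\le(2C/\lambda)t^\lambda$, which stays below $\rho/2$ for $t\le t_0$ if $t_0$ is small. With probability at least $1-\varpi-o(1)$, we thus have
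\begin{equation}\label{eq:close}
\bigl|t^{-q}X^\ve_t-z_\infty\bigr|\le\bigl|z_{\log(t/t_\ve)}-z_\infty\bigr|+C't^\lambda,\qquad t\in[t_\ve,t_0].
\end{equation}
As $\varpi$ is arbitrary, (ii) follows.

\step{Proof of (iii)} The drift is now continuous with linear growth. So the pairs $(X^\ve,u^\ve)$ are tight, and in any limit point $(x,u)$ the path $x$ solves $\dot x=(\nabla V+f)(x)$ and $u$ has law $\nu$. By \eqref{eq:close}, $t^{-q}x_t=\zeta(u)+O(t^\lambda)$ almost surely. It remains to see that this determines $x$ when $\nabla^2U(\zeta(u))\le0$.

Take two such solutions, and let $\Delta$ be the difference of the paths $t^{-q}x_t$, as a function of $\tau=\log t$. Near $\zeta(u)$, the contribution of $f$ to their equation has Lipschitz constant $O(t^\lambda)$. So $\frac{\ud}{\ud\tau}|\Delta|\le\frac\lambda2|\Delta|$ for $\tau$ near $-\infty$. Since $\Delta=O(e^{\lambda\tau})$, Gronwall's lemma started from $-\infty$ gives $\Delta=0$ for small $t$. The potential of $\nabla V+f$ that vanishes at $0$ is positive along $x$ for small $t>0$, and is non-decreasing. Thus $x$ never returns to the origin, and the two solutions agree forever. \qed

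\subsection{Proof of Proposition \ref{prop:C11}}

By Lemma \ref{lem:dich}, the limit set of $\theta_\tau$ is a connected subset of $\mathcal K$. It is therefore contained in $\mathcal S$, or is one of the countably many points of $\mathcal K\setminus\mathcal S$. The second case has probability zero, by Lemma \ref{lem:local}(c) and \eqref{eq:dens}. So $\dist(\theta_\tau,\mathcal S)\to0$ almost surely.

By asymptotic stability, there are $r'\in(0,r/2)$ and $s_0>0$ with the following property. Each orbit of $\phi$ that starts within $r'$ of $\mathcal S$ stays within $r/4$ of it, and is within $r'/2$ of it at time $s_0$. Apply Gronwall's lemma on successive intervals of length $s_0$. Under a uniformly small forcing, an orbit that starts within $r'$ of $\mathcal S$ then stays within $r/2$ of it.

Now use the coupling of Section \ref{sub:coupling}. By \eqref{eq:Ulow}, with probability as close to $1$ as we wish, $|\xi^\ve|$ is bounded above and below for $\tau\geq\tau_\ve$ and $t\le t_0$. After a change of clock, the direction of $\xi^\ve$ follows $\phi$ with a forcing $O(|n|+t_0^\lambda)$, by \eqref{eq:pert}. It starts within $r'$ of $\mathcal S$ with probability tending to $1$, and it differs from the direction of $X^\ve$ by $O(|n|)$. Since $z^\ve=z$ before $\tau_\ve$, the claim follows. \qed

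\section{Two counterexamples}\label{se:6}

\subsection{A smooth profile without a zero noise limit}

We prove Theorem \ref{thm:3}(i). The profile is a variant of the spiralling gradient flow of Palis and de Melo \cite{PdM}.

\step{First step: the profile} Put $w=(u_3^2+\dots+u_d^2)^{-1}\in[1,\infty]$. Let $\varphi$ be the polar angle of $(u_1,u_2)$, and let $\psi=w-\varphi$. Choose a smooth $b:[1,\infty)\to[0,2]$ with $|b'|<1$, equal to $0$ near $1$ and to $2$ near infinity. Define
\[
\Theta=4-e^{-G},\qquad G=w+b(w)\sin\psi,
\]
with $\Theta=4$ on the circle $\{w=\infty\}$. The derivatives of $G$ grow polynomially in $w$, so $\Theta$ is smooth. Also $4-e\le\Theta\le4$.

If $1<w<\infty$ and $\partial_\varphi G=-b\cos\psi$ vanishes, then $\partial_wG=1+b'\sin\psi\ne0$. So the only critical points are the circle of maxima and the set $\{w=1\}$. For $d=3$, the latter consists of two non-degenerate minima.

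\step{Second step: an invariant channel} The gradients of $w$ and $\varphi$ are orthogonal, with $|\grad w|^2=4w^2(w-1)$ and $|\grad\varphi|^2=w/(w-1)$. Where $b=2$, equation \eqref{eq:polar} gives
\begin{align*}
\dot\varphi&=\ell^{-1}e^{-G}\frac w{w-1}(-2\cos\psi)+O(|n|),\\
\dot\psi&=\ell^{-1}e^{-G}\bigl(4w^2(w-1)(1+2\cos\psi)+O(1)\bigr)+O(w^{3/2}|n|).
\end{align*}
Let $J=[\frac{2\pi}3-\frac1{10},\frac{2\pi}3+\frac1{10}]$. On $J$, the function $-2\cos\psi$ lies between $0.8$ and $1.2$, and $1+2\cos\psi$ decreases through zero at $2\pi/3$.

Fix a large $w_0$, and then a large $\tau_0$. Let $E$ be the event that $|n_\tau|\le e^{-\kappa\tau/2}$ for all $\tau\ge\tau_0$ and that, at time $\tau_0$,
\[
1<\frac{\ell}{1-\alpha^2}<5,\qquad w_0<w<w_0+1,\qquad\psi\in\operatorname{int}J .
\]
Here we choose a suitable determination of $\varphi$ and follow it by continuity. By \eqref{eq:dens}, $\PP(E)>0$. On $E$, the bounds on $\ell$ persist by \eqref{eq:polar}.

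As long as $\psi\in J$ and $w\ge w_0-1$, the difference $G-\varphi=\psi+2\sin\psi$ is bounded. Thus $\frac{\ud}{\ud\tau}e^\varphi\le C+Ce^\varphi|n|$, and so $e^\varphi\le C(e^{w_0}+\tau)$. It follows that
\[
w^{3/2}e^G|n|\le C(e^{w_0}+\tau)^2e^{-\kappa\tau/2},
\]
which is uniformly small for large $\tau_0$ and tends to $0$. The terms in $n$ are therefore negligible in both equations. Hence $\frac{\ud}{\ud\tau}e^\varphi$ lies between two positive constants, and $\dot\psi$ points inwards at both ends of $J$. In particular $w=\varphi+\psi\geq w_0-1/5$, and the path stays in the channel forever.

\step{Third step: a rotating atom} On $E$, the quantity $e^G$ is of order $\tau$. So $w\to\infty$ and $\int^\infty e^{-G}\ud\tau=\infty$, and the second equation gives $\psi\to2\pi/3$. As $\ell\to4(1-\alpha^2)$, the first equation gives
\[
\frac{\ud}{\ud\tau}e^\varphi\to c_0:=\frac{e^{-2\pi/3-\sqrt3}}{4(1-\alpha^2)} .
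\]
Therefore $\varphi_\tau=\log(c_0\tau)+o(1)$ on $E$.

Now $X_1^\ve$ has the law of $z_\tau$ with $\tau=\log(1/t_\ve)$. For each $u$ on the circle $\{w=\infty\}$, there are deterministic times $\tau_i\to\infty$ such that $z_{\tau_i}\to\zeta(u)$ on $E$. By the portmanteau theorem, a limit law of $X_1^\ve$ would have an atom of mass at least $\PP(E)$ at each of these infinitely many points. This is impossible. \qed

\subsection{A basin that the noise crosses}

We prove Theorem \ref{thm:3}(ii). Let $L>(1+\alpha)^2/2$. Take a positive $\mathcal C^{1,1}$ function on the circle with $\Theta(\vartheta)=1-\frac L2\vartheta|\vartheta|$ for small $|\vartheta|$. Since $\Theta'=-L|\vartheta|$ there, the direction $\vartheta=0$ attracts all small positive angles.

Work on the event that the direction of $Y$ converges to $\vartheta=0$. By Theorem \ref{thm:1} and Lemma \ref{lem:dich}, $z_\tau\to((1-\alpha^2)^q,0)$ almost surely on this event. With $\vartheta$ the angle of $z$, and superscripts denoting coordinates,
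\[
\dot\xi^{(2)}=\bigl(a\Theta(\vartheta)|z|^{\alpha-1}-q\bigr)z^{(2)}+|z|^\alpha\Theta'(\vartheta)\cos\vartheta=-\Bigl(\frac L{1-\alpha^2}+o(1)\Bigr)|z^{(2)}| .
\]
By the choice of $L$, we can fix $\kappa<b<L/(1-\alpha^2)$. For large $\tau$, the function $\xi^{(2)}$ is non-increasing with limit $0$, so it is non-negative. Also $\dot\xi^{(2)}\le-b(\xi^{(2)}-n^{(2)})$. Thus, for a finite random constant $C$ and large $\tau$,
\[
0\le e^{b\tau}\xi^{(2)}_\tau\le C+bI_\tau,\qquad I_\tau=\int_0^\tau e^{bs}n^{(2)}_s\,\ud s .
\]
The variable $I_\tau$ is a centered Gaussian. The covariance of $n^{(2)}$ is $e^{-2\kappa\max(s,s')}/(2\kappa)$, so the variance of $I_\tau$ is at least $ce^{2(b-\kappa)\tau}$ for $\tau\geq1$. Hence $\PP(\liminf I_\tau=-\infty)\ge1/2$. This is a tail event for the increments of $B$, so it has probability one. The last display is then impossible, and the event we started from is null. \qed

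\end{document}
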